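\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{principle}{Principle}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\cc{\mathbb{C}}
\newcommand\br{\mathbf{R}}
\newcommand\sV{\mathcal{V}}
\newcommand\sR{\mathcal{R}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\tX{\widetilde{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\title{Cohomology jump loci of K\"ahler manifolds via the tangent cone}
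\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Budur--Wang that, at a semisimple representation, the cohomology jump loci of a compact K\"ahler manifold are formally isomorphic to the resonance varieties, non-reduced structure included. We construct one flat connection over the quadratic cone and show, by looking at the tangent cone, that its monodromy is universal. The quadraticity theorem of Goldman--Millson and Simpson is reproved along the way. The only deep input is the $D'D''$-lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold, let $\Gamma=\pi_1(X,x)$, and let $\br(X,n)$ be the affine scheme of representations $\Gamma\to GL(n,\cc)$. Write $L_\rho$ for the local system of a representation $\rho$. The condition $\dim H^i(X,L_\rho)\geq r$ defines a closed subscheme $\sV^i_r(X,n)$ of $\br(X,n)$, called a cohomology jump locus. Green and Lazarsfeld \cite{gl} discovered that the analogous loci for line bundles are described locally by a complex with linear differentials. Dimca and Papadima \cite{dp} described the reduced germ of $\sV^i_r(X,n)$ at the trivial representation, and Wang \cite{w} did so at every semisimple representation. Budur and Wang \cite{bw} then determined the full scheme structure. The aim of this note is to give a simpler proof of these last two results.

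We first recall the scheme structures. If $P$ is a bounded complex of finite free modules over a commutative ring, let $J^i_r(P)$ be the ideal generated by the minors of size $\rank P^i-r+1$ of the block diagonal matrix $d^{i-1}\oplus d^i$. Fix a smooth triangulation of $X$ and lift it to the universal cover $\tX$. For a representation $\sigma:\Gamma\to GL(n,\Lambda)$ over a commutative $\cc$-algebra $\Lambda$, let $P(\sigma)$ be the complex of $\sigma$-equivariant simplicial cochains on $\tX$ with values in $\Lambda^n$. It is a bounded complex of finite free $\Lambda$-modules, and its formation commutes with change of $\Lambda$. As in \cite{dp} and \cite{w}, the ideal of $\sV^i_r(X,n)$ is $J^i_r(P(\tau))$, where $\tau$ is the universal representation over the coordinate ring of $\br(X,n)$.

Now fix $\rho$. Put $\fg=\mathfrak{gl}(n,\cc)$ and $Z=Z^1(\Gamma,\fg_{\mathrm{Ad}\rho})$. A map $\eta:\Gamma\to\fg$ lies in $Z$ exactly when $(1+\epsilon\eta)\rho$ is a representation over $\cc[\epsilon]/(\epsilon^2)$, so $Z$ is the Zariski tangent space of $\br(X,n)$ at $\rho$. Each $\eta\in Z$ has a class $\bar\eta\in H^1(X,\End L_\rho)$. The quadratic cone $C\subset Z$ is the subscheme given by the equations
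$$\bar\eta\wedge\bar\eta=0\quad\text{in }H^2(X,\End L_\rho).$$
Let $\zeta\in H^1(X,\End L_\rho)\otimes Z^*$ be the linear map $\eta\mapsto\bar\eta$. Multiplication by $\zeta$ makes $H^\bullet(X,L_\rho)\otimes\mathcal O_C$ a complex, the universal Aomoto complex. Its ideal $J^i_r$ defines the resonance variety $\sR^i_r(X,\rho)\subset C$.

\begin{theorem}\label{thm1}
Suppose $\rho$ is semisimple. There is an isomorphism of formal schemes
$$\br(X,n)_{(\rho)}\cong C_{(0)}$$
which is the identity on the tangent space $Z$ and which restricts, for all $i$ and $r$, to an isomorphism
$$\sV^i_r(X,n)_{(\rho)}\cong\sR^i_r(X,\rho)_{(0)}.$$
\end{theorem}

The first isomorphism is due to Goldman--Millson \cite{gm} and Simpson \cite{s}. Their construction involves choices, and Remark \ref{choices} explains why our proof applies to all of them. The second isomorphism is \cite[Theorem 1.1]{w} for the reduced structures, \cite[Theorem 1.2]{w} when $r=\dim H^i(X,L_\rho)$, and \cite[Theorem 1.5]{bw} in general. We will obtain it from a statement about complexes.

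\begin{theorem}\label{thm2}
Under the first isomorphism of Theorem \ref{thm1}, the completion of $P(\tau)$ at $\rho$ becomes the direct sum of the completed universal Aomoto complex and finitely many shifts of the complex $\mathcal O\xrightarrow{1}\mathcal O$.
\end{theorem}

For $r=\dim H^i(X,L_\rho)$, the minors defining $\sR^i_r(X,\rho)$ have size one, so they are linear forms. This recovers \cite[Corollary 1.3]{w}.

\begin{cor}
If $\rho$ is semisimple and $r=\dim H^i(X,L_\rho)$, then $\sV^i_r(X,n)$ is formally isomorphic at $\rho$ to a cone defined by quadrics.
\end{cor}

The proofs in \cite{w} and \cite{bw} rest on the deformation theory of differential graded Lie algebras. They use the description of $\br(X,n)_{(\rho)}$ by gauge classes of flat connections, the equivalence theorem, and the theory of augmentations \cite[6.8, 2.4, 3.5]{gm}, and then extend this theory to pairs consisting of a Lie algebra and a module. Budur and Rubi\'o \cite{bru} extend it further to $L_\infty$ pairs. We use none of these results. In particular, we never classify flat connections or bring one to a normal form. The following elementary observation takes their place.

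\begin{principle}
Suppose the tangent cone of a scheme $Y$ of finite type at a closed point $y$ is a subscheme of a cone $C\subset T_yY$. Then every morphism $C_{(0)}\to Y_{(y)}$ which is the identity on tangent spaces is an isomorphism.
\end{principle}

Its proof is the three-line argument at (\ref{sandwich}) below. For $\br(X,n)$ the hypothesis is a second order computation, valid at every representation. It therefore suffices to write down one flat connection over $C_{(0)}$, and one chain map from the Aomoto complex to the de Rham complex of that connection. The same short induction produces both.

The separate ingredients are known. Lemma \ref{proj} is the formality argument of \cite{dgms}, as adapted in \cite{gm} and \cite[Section 2]{s}. The induction in Proposition \ref{flat} is of the kind familiar from the Tian--Todorov theorem. Explicit flat connections over the quadratic cone appear in Eyssidieux--Simpson \cite{es} and Cao--Deng--Hacon--P\u{a}un \cite{cdhp}. These are the constructions closest to ours, but there universality is derived from Goldman--Millson theory. Lemma \ref{cone} is the classical second order obstruction (see \cite{g}), and Lemma \ref{minimal} is a standard fact about minimal complexes, also used in \cite[Section 2]{bw}. Our contribution is to combine them through the principle above, so that no deformation theory is needed.

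In Section 2 we construct the connection and the chain map. In Section 3 we prove Theorems \ref{thm1} and \ref{thm2}. Section 4 records two consequences of the proof. The companion result of \cite{w} on stable vector bundles is not treated here.

We use the following conventions. A subscript in parentheses denotes formal completion at a point. Unmarked tensor products are over $\cc$. Minors of size $\leq 0$ generate the unit ideal. The group $\Gamma$ acts on $\tX$ on the left, and $\tilde x\in\tX$ is the base point. Products of matrix-valued forms combine the wedge product with matrix multiplication, and are written by juxtaposition.

\section{Flat connections and the Aomoto complex}

In this section $\rho$ is semisimple. We realize the smooth de Rham complexes of $\End L_\rho$ and $L_\rho$ as complexes of equivariant forms on $\tX$:
\begin{align*}
E&=\{a\in\Omega^\bullet(\tX)\otimes\fg \mid \gamma^*a=\rho(\gamma)a\rho(\gamma)^{-1}\text{ for all }\gamma\in\Gamma\},\\
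M&=\{s\in\Omega^\bullet(\tX)\otimes\cc^n \mid \gamma^*s=\rho(\gamma)s\text{ for all }\gamma\in\Gamma\}.
\end{align*}
Both carry the usual differential $d$. The first is an associative algebra, and the second is a left module over it. Here is all that we need from K\"ahler geometry.

\begin{theorem}[Corlette, Simpson]\label{hodge}
On $E$ and on $M$ there is a decomposition $d=D'+D''$ into anticommuting operators of degree one and square zero. They obey the graded Leibniz rule for the products $E\times E\to E$ and $E\times M\to M$, and
\begin{equation}\label{ddbar}
\ker D'\cap\ker D''\cap(\im D'+\im D'')=\im D'D''.
\end{equation}
\end{theorem}

The operators come from a harmonic metric on $L_\rho$, which exists by \cite{c}, and from the induced metric on $\End L_\rho$. Equation (\ref{ddbar}) is the $D'D''$-lemma \cite[Lemma 2.1]{s}.

For $N=E$ or $M$, put $K_N=\ker D'$ and $I_N=\im D'$. Since $D'$ anticommutes with $d$, these are subcomplexes of $(N,d)$.

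\begin{lemma}\label{proj}
The complex $I_N$ is acyclic, and every class in $H^\bullet(N)$ has a closed representative in $K_N$. There is a linear map $p:K_N\to H^\bullet(N)$ with kernel $I_N$, which sends a closed form to its class and satisfies
$$p(db)=0,\qquad p(ab)=p(a)p(b)\qquad(a\in K_E,\ b\in K_N).$$
\end{lemma}

\begin{proof}
As $D'D''=-dD'$, the right side of (\ref{ddbar}) is $dI_N$. A closed element of $I_N$ lies in the left side, so $I_N$ is acyclic. An element of $dK_N$ also lies in the left side, so $K_N/I_N$ has zero differential. The map $D'$ identifies $N/K_N$ with $I_N$ up to shift and sign, so $N/K_N$ is acyclic too. Hence we have isomorphisms
$$H^\bullet(N)\xleftarrow{\ \sim\ }H^\bullet(K_N)\xrightarrow{\ \sim\ }K_N/I_N,$$
and we let $p$ be the projection $K_N\to K_N/I_N\cong H^\bullet(N)$. It remains to check multiplicativity. The Leibniz rule gives $K_EK_N\subset K_N$ and $I_EK_N+K_EI_N\subset I_N$. We may therefore modify $a$ and $b$ by elements of $I_E$ and $I_N$ so that both are closed, and then the formula is the definition of the product in cohomology.
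\end{proof}

Let $S=\bigoplus_{k\geq0}S_k$ be the coordinate ring of $C$. Thus $S_1=Z^*$, and $\zeta^2=0$ in $H^2(E)\otimes S_2$. The complete local ring of $C$ at $0$ is $A=\prod_kS_k$, with maximal ideal $\fm$ and associated graded ring $\gr A=S$. For a vector space $V$, let $V_A=\prod_kV\otimes S_k$ be the $A$-module of formal series $v=v_0+v_1+\cdots$. We write $v=O(k)$ if $v_j=0$ for all $j<k$. Linear and bilinear maps, such as $d$, $p$ and the products, extend to series term by term.

\begin{defn}
A \textbf{flat lift} of $\zeta$ is a series $\omega\in(K^1_E)_A$ such that
$$\omega=O(1),\qquad p\omega=\zeta,\qquad d\omega+\omega^2=0.$$
\end{defn}

\begin{prop}\label{flat}
Let $\alpha\in K_E^1\otimes S_1$ be a closed representative of $\zeta$. Then $\zeta$ has a flat lift $\omega=\alpha+O(2)$.
\end{prop}

\begin{proof}
Suppose that $\omega=\alpha+O(2)$ lies in $(K^1_E)_A$, that $p\omega=\zeta$, and that $F=d\omega+\omega^2$ is $O(k)$, where $k\geq2$. For $k=2$ we can take $\omega=\alpha$. Then
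$$pF=\zeta^2=0,\qquad dF=F\omega-\omega F=O(k+1).$$
So $F_k$ is a closed element of $I_E^2\otimes S_k$, and $F_k=d\beta$ for some $\beta\in I^1_E\otimes S_k$ by Lemma \ref{proj}. Now $\omega-\beta$ satisfies the same assumptions with $k+1$ in place of $k$. The successive corrections have increasing order, so they sum to a flat lift.
\end{proof}

If $\omega$ is a flat lift, then $(d+\omega)^2=0$ on $M_A$. Write $H=H^\bullet(M)=H^\bullet(X,L_\rho)$. Since $H$ is finite dimensional, $H_A=H\otimes A$, and $(H_A,\zeta)$ is the completed universal Aomoto complex.

\begin{prop}\label{chain}
For every flat lift $\omega$ there is an $A$-linear chain map
$$\phi:(H_A,\zeta)\to(M_A,d+\omega)$$
whose constant term $\phi_0:H\to M$ sends each class to a closed representative.
\end{prop}

\begin{proof}
We look for $\phi\in\Hom(H,K_M)_A$, preserving the cohomological degree. Suppose that $p\phi=\id$ and that $U=(d+\omega)\phi-\phi\zeta$ is $O(k)$, where $k\geq1$. For $k=1$ we can take for $\phi$ a linear choice $\phi_0$ of closed representatives in $K_M$. We have $(d+\omega)U=-U\zeta$, because $(d+\omega)^2=0$ and $\zeta^2=0$. Thus
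$$pU=\zeta-\zeta=0,\qquad dU=-\omega U-U\zeta=O(k+1).$$
By Lemma \ref{proj}, $U_k=d\beta$ for some degree preserving $\beta\in\Hom(H,I_M)\otimes S_k$. Now $\phi-\beta$ satisfies the same assumptions with $k+1$ in place of $k$, and we conclude as before.
\end{proof}

We end the section with the linear algebra that turns a chain map into an equality of ideals.

\begin{lemma}\label{minimal}
Let $\psi:Q\to P$ be a map of bounded complexes of finite free $A$-modules. Suppose its reduction modulo $\fm$ is an injective quasi-isomorphism. Then $P$ is isomorphic to the direct sum of $Q$ and finitely many shifts of $A\xrightarrow{1}A$, and $J^i_r(P)=J^i_r(Q)$ for all $i$ and $r$.
\end{lemma}

\begin{proof}
In each degree $\psi$ has an invertible maximal minor, so it is split injective with free cokernel. Hence $0\to Q\to P\to T\to0$, where $T=P/Q$, stays exact modulo $\fm$, and $T/\fm T$ is acyclic. If $j$ is the top degree of $T$, then $T^{j-1}\to T^j$ is onto by Nakayama's lemma, and so it splits. Thus $T$ is the direct sum of $T^j\xrightarrow{1}T^j$ and a shorter complex of finite free modules with acyclic reduction. By induction, $T$ has a homogeneous basis $e_1,de_1,\dots,e_m,de_m$. Lifting the $e_l$ to $P$ gives a section of $P\to T$ which commutes with $d$. Therefore $P\cong Q\oplus T$.

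Consider the effect on $d^{i-1}\oplus d^i$ of adding one summand $A\xrightarrow{1}A$, ignoring zero rows and columns. If the summand vanishes in degree $i$, nothing changes. Otherwise the matrix gains a diagonal block $(1)$, and the size of the minors defining $J^i_r$ grows by one. In both cases the ideal is the same.
\end{proof}

\section{Cohomology jump loci near a semisimple representation}

Let $(B,\fn)$ be the complete local ring of $\br(X,n)$ at $\rho$. From now on we regard $\tau$ as a representation over $B$. Let $z\in Z\otimes Z^*$ be the identity tensor, viewed as a cocycle with values in $\fg\otimes Z^*$. The description of the tangent space in the introduction says that
\begin{equation}\label{firstorder}
\fn/\fn^2=Z^*,\qquad\tau(\gamma)\equiv(1+z(\gamma))\rho(\gamma)\pmod{\fn^2}.
\end{equation}

The class of $z$ is $\zeta$. In de Rham terms this means that $\zeta=[df]$, where $f:\tX\to\fg\otimes Z^*$ is any smooth function with
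\begin{equation}\label{primitive}
\gamma^*f=\rho(\gamma)f\rho(\gamma)^{-1}+z(\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
Such an $f$ is unique up to adding an element of $E^0\otimes Z^*$. To see that one exists, choose a compactly supported smooth function $\chi$ on $\tX$ with $\sum_\gamma\chi(\gamma^{-1}y)=1$ for all $y$, and take $f(y)=\sum_\gamma\chi(\gamma^{-1}y)z(\gamma)$.

The next lemma says that the tangent cone of $\br(X,n)$ at $\rho$ is a subscheme of $C$. It uses neither the K\"ahler metric nor semisimplicity.

\begin{lemma}\label{cone}
The identity of $Z^*$ extends to a surjection of graded rings $S\to\gr B$.
\end{lemma}

\begin{proof}
We must show that the surjection $\Sym Z^*\to\gr B$ kills the quadrics defining $C$, that is, that $(df)^2$ has zero class in $H^2(E)\otimes\fn^2/\fn^3$. Working over $B/\fn^3$, put
$$G(y)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}y)\,\tau(\gamma)\rho(\gamma)^{-1}.$$
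By (\ref{firstorder}), $G\equiv1+f$ modulo $\fn^2$, with $f$ as just constructed. In particular $G$ is invertible. Reindexing the sum gives $\gamma^*G=\tau(\gamma)G\rho(\gamma)^{-1}$. Hence $\theta=G^{-1}dG$ belongs to $E^1\otimes\fn/\fn^3$, and $\theta\equiv df$ modulo $\fn^2$. Consequently
$$(df)^2=\theta^2=-d\theta.$$
So the class of $(df)^2$ vanishes in $H^2(E)\otimes\fn/\fn^3$, which contains $H^2(E)\otimes\fn^2/\fn^3$.
\end{proof}

For the rest of the section $\rho$ is semisimple. We recall how a flat lift $\omega$ gives a representation. Choose $c\in GL(n,A)$ with $c=1+O(1)$. There is a unique $g\in C^\infty(\tX,\fg)_A$ such that
\begin{equation}\label{develop}
dg=g\omega,\qquad g(\tilde x)=c.
\end{equation}
Indeed, modulo each power of $\fm$ this is a linear system of finite rank on a simply connected manifold, with integrability condition $d\omega+\omega^2=0$. The solutions are unique, hence compatible. We have $g_0=1$, so $g$ is invertible. Set
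\begin{equation}\label{monodromy}
\sigma(\gamma)=(\gamma^*g)\,\rho(\gamma)\,g^{-1}.
\end{equation}
The identities $d(g^{-1})=-\omega g^{-1}$ and $(\gamma^*\omega)\rho(\gamma)=\rho(\gamma)\omega$ show that $\sigma(\gamma)$ is constant on $\tX$. Moreover,
$$\sigma(\gamma\delta)g(y)=g(\gamma\delta y)\rho(\gamma)\rho(\delta)=\sigma(\gamma)g(\delta y)\rho(\delta)=\sigma(\gamma)\sigma(\delta)g(y).$$
So $\sigma:\Gamma\to GL(n,A)$ is a representation which reduces to $\rho$ modulo $\fm$. It is the monodromy of $d+\omega$ in the frame $c$.

\begin{prop}\label{compare}
Let $\sigma$ be the monodromy of any flat lift, in any frame $c$. Then $P(\sigma)$ is isomorphic to the direct sum of $(H_A,\zeta)$ and finitely many shifts of $A\xrightarrow{1}A$, and $J^i_r(P(\sigma))=J^i_r(H_A,\zeta)$ for all $i$ and $r$.
\end{prop}

\begin{proof}
For $s\in M_A$, equations (\ref{monodromy}) and (\ref{develop}) give
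$$\gamma^*(gs)=\sigma(\gamma)gs,\qquad d(gs)=g(d+\omega)s.$$
Take $\phi$ as in Proposition \ref{chain}. By these identities and Stokes' theorem, integration over the simplices $\Delta$ of $\tX$ defines an $A$-linear chain map
$$\psi:(H_A,\zeta)\to P(\sigma),\qquad\psi(v)(\Delta)=\int_\Delta g\,\phi(v).$$
Modulo $\fm$ this is the map $(H,0)\to P(\rho)$ which integrates a closed representative of each class. It is a quasi-isomorphism by de Rham's theorem for $L_\rho$, and it is injective because its source has zero differential. Now apply Lemma \ref{minimal}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Take $f$ satisfying (\ref{primitive}). By Lemma \ref{proj}, after adding an element of $E^0\otimes Z^*$ to $f$, we may assume that $df\in K^1_E\otimes Z^*$. Proposition \ref{flat} gives a flat lift $\omega=df+O(2)$. Let $\sigma$ be its monodromy in the frame $c=1+f(\tilde x)$. Since $\sigma$ reduces to $\rho$ and $A$ is complete, there is a local homomorphism $\Phi:B\to A$ with $\Phi(\tau)=\sigma$.

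The first order part of (\ref{develop}) reads $dg_1=df$ and $g_1(\tilde x)=f(\tilde x)$, so $g=1+f+O(2)$. By (\ref{monodromy}) and (\ref{primitive}),
$$\sigma(\gamma)\rho(\gamma)^{-1}=1+\gamma^*f-\rho(\gamma)f\rho(\gamma)^{-1}+O(2)=1+z(\gamma)+O(2).$$
Comparing with (\ref{firstorder}), we see that $\Phi$ induces the identity from $\fn/\fn^2=Z^*$ to $\fm/\fm^2=Z^*$.

Now compose $\gr\Phi$ with the surjection of Lemma \ref{cone}:
\begin{equation}\label{sandwich}
S\twoheadrightarrow\gr B\xrightarrow{\ \gr\Phi\ }\gr A=S.
\end{equation}
The composite is the identity on $S_1$, which generates $S$, so it is the identity. Hence the first arrow is also injective, and both arrows are isomorphisms. By induction on $k$, each map $B/\fn^k\to A/\fm^k$ is bijective, and so is their limit $\Phi$.

This gives the isomorphism $\br(X,n)_{(\rho)}\cong C_{(0)}$. It carries $P(\tau)$ to $P(\sigma)$, so Proposition \ref{compare} proves Theorem \ref{thm2} and shows that
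$$\Phi\big(J^i_r(P(\tau))\big)=J^i_r(H_A,\zeta).$$
These are the ideals of $\sV^i_r(X,n)_{(\rho)}$ and $\sR^i_r(X,\rho)_{(0)}$, which completes the proof of Theorem \ref{thm1}.
\end{proof}

\begin{rmk}\label{choices}
The theorems of \cite{w} are stated for the isomorphism $B\cong A$ constructed in \cite{gm} and \cite{s}. That construction is made explicit in \cite[Section 2.2]{es}. It lifts the class of a point of the cone through $p$ to a flat connection, and takes the monodromy in a frame at $x$ which depends on auxiliary choices. In our terms, it sends $\tau$ to the monodromy of a flat lift in some frame. Proposition \ref{compare} allows every flat lift and every frame. So each of these isomorphisms identifies $\sV^i_r(X,n)_{(\rho)}$ with $\sR^i_r(X,\rho)_{(0)}$.

The same is true of the variants that use $\delta=D''$ or $\delta=D''-D'$ in place of $D'$. Indeed, $\ker d\cap\ker\delta=\ker D'\cap\ker D''$, and $d\delta$ is a nonzero multiple of $D'D''$. So the proof of Lemma \ref{proj} applies to $\delta$, and that lemma is the only place where $D'$ was used.
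\end{rmk}

\section{Applications}

The isomorphism $\Phi$ is the identity to first order, and the ideal of $\sR^i_r(X,\rho)$ is homogeneous. Passing to associated graded rings therefore gives an equality of subschemes of $Z$, independent of all choices.

\begin{cor}
At a semisimple representation $\rho$, the scheme-theoretic tangent cones of $\br(X,n)$ and $\sV^i_r(X,n)$ are $C$ and $\sR^i_r(X,\rho)$.
\end{cor}

The statement of \cite[Theorem 1.5]{bw} allows an auxiliary local system, and the proof above covers this case as well. Let $w:\Gamma\to GL(m,\cc)$ be a representation. Define $\sV^i_r(X,n;w)\subset\br(X,n)$ by the ideal $J^i_r(P(\tau\otimes w))$, and define $\sR^i_r(X,\rho;w)\subset C$ by the ideal $J^i_r$ of the complex $(H^\bullet(X,L_\rho\otimes L_w)\otimes\mathcal O_C,\zeta)$.

\begin{cor}
If $\rho$ and $w$ are semisimple, the isomorphism of Theorem \ref{thm1} restricts to an isomorphism $\sV^i_r(X,n;w)_{(\rho)}\cong\sR^i_r(X,\rho;w)_{(0)}$.
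\end{cor}

\begin{proof}
The construction of $\Phi$ involves only $E$. Replace $M$ by the de Rham complex of $L_\rho\otimes L_w$, with $E$ and $g$ acting on the first factor. A tensor product of harmonic bundles is harmonic, with operators given by the Leibniz rule \cite[Section 1]{s}, so Theorem \ref{hodge} holds for the new $M$. The proofs of Lemma \ref{proj} and Propositions \ref{chain} and \ref{compare} now apply unchanged, with $P(\sigma\otimes w)$ in place of $P(\sigma)$.
\end{proof}

\end{document}
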